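\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\pof}{\noindent{\em Proof: }}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Tensor products for $GL(m|n)$]
{Tensor products of irreducible representations of the general linear supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
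The indecomposable summands of tensor products of irreducible representations of $GL(m|n)$ are classified. They are parametrised by an integer $r$, an irreducible representation of a proreductive group $H_r$, and a dominant weight of $GL(m-r|n-r)$. The commutator subgroup of the identity component of $H_r$ is determined. This excludes the exceptional case left open by Heidersdorf and Weissauer, and uncovers a family of exterior power relations which requires a correction to their structure theorem. As an application, the tensor product of two arbitrary irreducible representations is decomposed explicitly up to summands of smaller atypicality.
\end{abstract}
\maketitle

\section{Introduction}

One of the main applications of canonical and dual canonical bases is to tensor products, whose decomposition for a reductive group is encoded in the multiplication of the coordinate ring. Dual canonical bases for the quantum general linear supergroup were constructed by H.~Zhang and R.~B.~Zhang \cite{ZZ}, and the irreducible characters of $GL(m|n)$ are known from the work of Serganova \cite{S} and Brundan \cite{B}. But representations of $GL(m|n)$ are not completely reducible. Neither bases nor characters tell us how a tensor product of irreducible modules breaks up into indecomposable ones, or which indecomposable modules can occur.

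The answer is known for polynomial modules \cite{BR}, for tensor products of the natural module and its dual \cite{BS2,CW}, for $\mathfrak{sl}(2|1)$ \cite{GQS}, and for two maximally atypical modules of $GL(2|2)$ \cite{HW2}. The most general results are due to Heidersdorf and Weissauer \cite{HW3}; see \cite{H} for $m\ne n$. They discard all summands of superdimension zero. What then remains of the tensor products of irreducible $GL(r|r)$-modules is the representation category of a proreductive group $H_r$. This procedure discards every irreducible module which is not maximally atypical.

In this paper we classify all indecomposable summands of tensor products of irreducible modules for the undeformed group $GL(m|n)$. The result is Theorem \ref{class}. The $r$-th iterate of the Duflo--Serganova functor lifts to a functor $\omega_r$ with values in modules over $H_r\times GL(m-r|n-r)$. The indecomposable summands which survive under $\omega_r$ but not under $\omega_{r+1}$ correspond bijectively to the indecomposable projective modules of this group, and the correspondence preserves multiplicities. The model for this statement is Brou\'e's parametrisation of $p$-permutation modules by the Brauer construction \cite{Bro}.

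To use the classification one must know $H_r$. A maximally atypical irreducible $GL(r|r)$-module gives a representation $V_\lambda$ of $H_r$, indexed by a cup diagram $\lambda$. Let $K_r$ be the commutator subgroup of the identity component of $H_r$. The structure theorem formulated in \cite{HW3} says that $K_r$ acts on the $V_\lambda$ through $SL$, $SO$ or $Sp$, independently apart from duality and twists by the Berezinian. It leaves open an exceptional case in which $V_\lambda$ splits into two dual halves, and this case is conjectured there not to occur.

We determine $K_r$ in Theorem \ref{structure}, without using \cite{HW3}. The exceptional case never occurs, and the description above is correct for diagrams with at least three innermost cups. For diagrams with two innermost cups it has to be changed, because some of the $V_\lambda$ are exterior powers of others. For example, a certain irreducible $GL(5|5)$-module of superdimension $10$ has group $SL(5)$ rather than $SL(10)$. The two theorems together give, in Theorem \ref{two}, the decomposition of the tensor product of any two irreducible modules up to summands of smaller atypicality. What remains undetermined is stated in Remark \ref{open}.

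We rely on the formula of \cite{HW1} for the Duflo--Serganova functor, and on \cite{HW2} in the case $r=2$. The idea of studying $H_r$ by induction on $r$ comes from \cite{HW3}. The exterior power relations are obtained by combining Howe's argument for dual pairs \cite{Ho} with the splitting theorem of Serganova and Sherman \cite{SS}.

Section \ref{PRE} recalls cup diagrams and the Duflo--Serganova functor. In Section \ref{RES} we restrict irreducible modules to $GL(r|r)$, and in Section \ref{GRP} we construct $H_r$ by a positivity argument. The classification is proved in Section \ref{CLS} and the exterior power relations in Section \ref{EXT}. Section \ref{STR} determines $K_r$ and ends with some examples.

\section{The general linear supergroup}\label{PRE}

\subsection{Irreducible modules}
Let $G=GL(m|n)$ over $\C$. Its natural module $\V$ has a basis $v_1,\dots,v_{m+n}$, of which the first $m$ vectors are even. Unless stated otherwise, modules are finite dimensional rational supermodules and morphisms are even. We denote the parity change by $\Pi$. We write $M\simeq N$ if $M$ and $N$ become isomorphic after the parities of some indecomposable summands are changed. Projective modules coincide with injective ones and form a tensor ideal.

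We follow \cite{BS}. Put $(\epsilon_i,\epsilon_j)=\delta_{ij}$ for $i\le m$ and $-\delta_{ij}$ for $i>m$, and let
\[\rho=\sum_{i=1}^m(1-i)\epsilon_i+\sum_{j=1}^n(m-j)\epsilon_{m+j}.\]
For a dominant weight $\lambda$, let $L(\lambda)$ be the irreducible module with an even highest weight vector of weight $\lambda$, and $P(\lambda)$ its projective cover. The integers $(\lambda+\rho,\epsilon_i)$ are the {\em even labels} of $\lambda$ for $i\le m$, and the {\em odd labels} for $i>m$. Mark a vertex $a\in\Z$ by $\times$ if it is only an even label, by $\circ$ if it is only an odd label, by $\vee$ if it is both, and by $\wedge$ if it is neither. The symbols $\times$ and $\circ$ form the {\em core}. Join each $\vee$ by a {\em cup} to a $\wedge$ on its right, as one matches brackets. The remaining vertices marked $\wedge$ are {\em rays}.

We identify $\lambda$ with this diagram. The number of cups is the atypicality, and $L(\lambda)$ is projective if there are none. A cup is {\em outer} if it is inside no other cup, and a {\em leaf} if no cup is inside it.

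Every module is a direct sum of components whose composition factors have a fixed core. The translation functor $F_i$ is the summand of $-\otimes\V$ which changes the core by raising an even label from $i$ to $i+1$, or by lowering an odd label from $i+1$ to $i$. The summand $E_i$ of $-\otimes\V^*$ makes the opposite change. We need two facts from \cite[Lemma 2.4]{BS}.
\begin{enumerate}
\item[(T1)] Let $\lambda'$ be obtained from $\lambda$ by interchanging a core symbol with an adjacent $\vee$ or $\wedge$. The translation functor which makes this change of core takes $L(\lambda)$ to a module $\simeq L(\lambda')$.
\item[(T2)] If a cup of $\lambda$ joins $i$ and $i+1$, then $F_iL(\lambda)\simeq L(\lambda')$, where $\lambda'$ has $\circ\,\times$ in place of this cup.
\end{enumerate}

A module is {\em Hermitian} if it carries a nondegenerate Hermitian form, possibly indefinite, for which the even and odd parts are orthogonal and the matrix units satisfy $E_{ab}^\dagger=E_{ba}$. The contravariant form makes every irreducible module Hermitian. A tensor product of Hermitian modules is Hermitian for the product form.

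\subsection{The Duflo--Serganova functor}
For $0\le r\le\min(m,n)$, let $G_r\cong GL(r|r)$ be the subgroup acting on $v_1,\dots,v_r,v_{m+1},\dots,v_{m+r}$. Let $G_r'\cong GL(m-r|n-r)$ be the subgroup acting on the other basis vectors. Put $x=E_{1,m+1}$ and $y=E_{m+1,1}$. Then
\[\omega_1(M)=\ker x/\im x\]
is a $G_1'$-module, graded by the eigenvalues of $E_{11}$. Iterating, we obtain a symmetric monoidal functor $\omega_r$ with values in modules over $\T_r\times G_r'$, where $\T_r=(\C^\times)^r$. As a $\T_r$-module, $\omega_r(M)$ is defined for any $G_r$-module $M$. We let $\omega_0$ be the identity functor. The following results are known.
\begin{enumerate}
\item[(D1)] As a $G_1'$-module, $\omega_1L(\lambda)\simeq\bigoplus_\gamma L(\lambda-\gamma)$. Here $\gamma$ runs over the outer cups of $\lambda$, and $\lambda-\gamma$ is obtained by replacing $\gamma$ with two rays (\cite{HW1}; see also \cite{GHSS}).
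\item[(D2)] A module is projective if and only if $\ker x=\im x$ and $\ker y=\im y$ on it.
\end{enumerate}
For (D2), recall from \cite{DS} that $M$ is projective if and only if no nonzero odd element of square zero has cohomology on $M$. The elements which have cohomology form a closed set stable under the even subgroup, and the closure of every nonzero orbit contains $x$ or $y$.

Since $\omega_1$ is exact in the middle, (D1) shows that $\omega_r$ preserves cores. Hence it commutes with the translation functors.

Write $\nu\subset_r\lambda$ if $\nu$ is obtained from $\lambda$ by removing $r$ cups in succession, each being outer when it is removed. Define $\lambda/\nu$ by deleting from $\lambda$ the vertices of the core and of the cups of $\nu$, and renumbering each remaining vertex $a$ as
\begin{equation}\label{renumber}
a+\#\{\text{even labels of }\nu\text{ above }a\}-\#\{\text{odd labels of }\nu\text{ below }a\}.
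\end{equation}
This numbers the remaining vertices consecutively. So $\lambda/\nu$ is an {\em $r$-diagram}, by which we mean a diagram with $r$ cups and empty core.

For an $r$-diagram $\mu$, let $X_\mu$ be the $G_r$-module $L(\mu)$, and put $V_\mu=\omega_r(X_\mu)$. An {\em order} on $\mu$ is a list of its cups in which each cup precedes those inside it. Let $d(\mu)$ be the number of orders. By (D1), $\dim V_\mu=d(\mu)$, and
\begin{equation}\label{iterate}
\omega_rL(\lambda)\simeq\bigoplus_{\nu\subset_r\lambda}L(\nu)^{\oplus d(\lambda/\nu)}.
\end{equation}

\begin{Def}
$\cT(m|n)$ is the category of direct summands of finite direct sums of tensor products of irreducible $G$-modules, of either parity.
\end{Def}

It is closed under tensor products and duals. By (\ref{iterate}), $\omega_r$ maps it to $\cT(m-r|n-r)$.

\section{Restriction to $GL(r|r)$}\label{RES}

In this section $r\ge1$. Let $z$ be the identity matrix of the Lie superalgebra of $G_r$.

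\begin{Lem}\label{top}
Suppose that $\lambda$ has exactly $r$ cups, and that each core symbol lies to the left or to the right of all of them. Let $\nu\subset_r\lambda$. Up to parity, $X_{\lambda/\nu}$ is a direct summand of the $G_r$-module $L(\lambda)$. If every $\times$ is on the left and every $\circ$ is on the right, then the highest eigenspace of $z$ in $L(\lambda)$ is $\simeq X_{\lambda/\nu}\boxtimes L(\nu)$.
\end{Lem}

\pof Rearrange the basis of $\V$ into three blocks according to the labels of $\lambda$, keeping the original order inside each block. The first block belongs to the $\times$'s on the right and the $\circ$'s on the left, the second to the $\vee$'s, and the third to the remaining symbols. Vectors of the same parity keep their relative order. The new Borel subgroup is reached by odd reflections which interchange vectors with different labels, and such reflections do not change the $\rho$-shifted highest weight.

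The new highest weight vector generates an irreducible module for the block diagonal subgroup. This module is a weight space for the centre of that subgroup, hence a direct summand. The labels of its middle factor are the positions of the $\vee$'s, increased by the superdimension of the first block. By (\ref{renumber}) this factor is $X_{\lambda/\nu}$. The middle block is conjugate to $G_r$. In the last case of the lemma the first block is empty and the middle block is $G_r$ itself.
\qed

For a $G$-module $M$ and an $r$-diagram $\mu$, let $N_\mu(M)$ be the superspace of even and odd $G_r$-maps $f:X_\mu\to M$, modulo those with $gf=0$ for all $G_r$-maps $g:M\to X_\mu$. It is a $G_r'$-module. Its dimension is the number of summands $\simeq X_\mu$ in the $G_r$-module $M$.

\begin{Prop}\label{branch}
Let $L=L(\lambda)$. Then $N_\mu(L)\simeq\bigoplus L(\nu)$, where the sum is over the $\nu\subset_r\lambda$ with $\lambda/\nu=\mu$. As a $G_r$-module,
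\[L\cong Z\oplus\bigoplus_\mu X_\mu\otimes N_\mu(L),\qquad \omega_r(Z)=0.\]
Evaluation gives an isomorphism $\bigoplus_\mu V_\mu\otimes N_\mu(L)\to\omega_r(L)$ of $G_r'$-modules.
\end{Prop}

\pof Fix a nonzero homogeneous $v\in V_\mu$. If $\omega_r(f)v=0$, then each $gf$, being a scalar, is zero. So $N_\mu(M)$ is a subquotient of $\omega_r(M)$. In particular $N_\mu$ preserves cores, and $N_\mu(L)$ is semisimple.

Write $\V=\V_r\oplus\V'$ as a $G_r\times G_r'$-module. Since $\omega_r(\V_r)=0$, the module $M\otimes\V_r$ has no summand $\simeq X_\mu$. Thus $N_\mu(M\otimes\V)=N_\mu(M)\otimes\V'$, and similarly for $\V^*$. It follows that $N_\mu$ commutes with the translation functors.

Now fix $\nu\subset_r\lambda$ and put $\mu=\lambda/\nu$. Use (T1) to move the whole core to the left of all cups. A leaf of $\nu$ now joins adjacent vertices. Turn it into two core symbols by (T2), move these to the left, and continue until all cups of $\nu$ are gone. Let $\theta$ be the composite of these translation functors. Then $\theta L\simeq L(\lambda')$, where $\lambda'$ has $r$ cups, and $\theta L(\nu)\simeq L(\nu')$, where $\nu'\subset_r\lambda'$. No move changes the numbers (\ref{renumber}) of the surviving $\vee$'s, so $\lambda'/\nu'=\mu$.

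Apply $\theta$ to (\ref{iterate}). The left side becomes $\omega_rL(\lambda')\simeq L(\nu')^{\oplus d(\mu)}$, and the copies of $L(\nu)$ on the right account for all of it. So $\theta$ kills every other summand. On the other hand $\theta N_\mu(L)\simeq N_\mu(L(\lambda'))$ is nonzero by Lemma \ref{top}. Hence $L(\nu)$ occurs in $N_\mu(L)$.

Split off from $L$ all $G_r$-summands $\simeq X_\mu$, for all $\mu$, and call the complement $Z$. By what we have shown, the summands split off contribute at least $\sum_\nu d(\lambda/\nu)\dim L(\nu)$ to $\dim\omega_r(L)$. By (\ref{iterate}) this is the whole dimension, which proves the first two statements. A map which is zero in $N_\mu(L)$ has image in $Z$ and is therefore killed by $\omega_r$. This gives the last statement.
\qed

\begin{Cor}\label{proj}
Let $m,n\ge1$ and $M\in\cT(m|n)$. As a $G_1$-module, $M$ is the direct sum of a projective module and of modules $\simeq\Ber^j$. The $G$-module $M$ is projective if and only if $\omega_1(M)=0$.
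\end{Cor}

\pof For the first statement we may take $M$ irreducible. Since $y=x^\dagger$, the cohomologies of $x$ and $y$ on $M$ have the same dimension. So both vanish on the module $Z$ of Proposition \ref{branch} for $r=1$, and $Z$ is projective by (D2). The second statement follows from the first and (D2).
\qed

We next describe the action of $\T_r$ on $V_\mu$. For an order $\sigma=(\gamma_1,\dots,\gamma_r)$ on $\mu$, let $a_i$ be the left end of $\gamma_i$, and put
\[\delta_i(\sigma)=a_i+\#\{j>i\mid a_j>a_i\}-\#\{j>i\mid a_j<a_i\}.\]
Applying the case $r=1$ of Proposition \ref{branch} repeatedly, we see that $V_\mu$ has a basis $\{v_\sigma\}$ in which $v_\sigma$ has weight $\delta(\sigma)\in\Z^r$. Put $|\delta|=\sum_i\delta_i$. This sum is largest for the order with $a_1<\dots<a_r$.

If $\gamma_i$ and $\gamma_{i+1}$ are nested, then $\delta_i=\delta_{i+1}$. Otherwise they can be interchanged, and we call this a {\em swap} at $i$. Any two orders are connected by swaps. If $\gamma_i$ is the left cup of the two, then $\delta_{i+1}-\delta_i=g+1$, where $g$ is the number of rays between them in the $2$-diagram
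\[(\mu-\gamma_1-\dots-\gamma_{i-1})/(\mu-\gamma_1-\dots-\gamma_{i+1}).\]
We call $g$ the {\em gap} of the swap. The swap replaces $(\delta_i,\delta_{i+1})$ by
\begin{equation}\label{swap}
(\delta_{i+1}-1,\delta_i-1)=(\delta_i,\delta_{i+1})-(-g,g+2).
\end{equation}

\begin{Lem}\label{weights}
\begin{enumerate}
\item The weight $\delta(\sigma)$ determines both $\mu$ and $\sigma$.
\item The superspace $V_\mu$ is even.
\item The sum of the weights of $V_\mu$ is a multiple of $(1,\dots,1)$.
\item Tensoring $X_\mu$ with $\Ber$ translates $\mu$ by one step, and adds $(1,\dots,1)$ to the weights. Moreover $X_\mu^*\cong X_{\mu^*}$, where $\mu^*$ is the image of the cups of $\mu$ under the reflection $a\mapsto1-a$.
\end{enumerate}
\end{Lem}

\pof (1) By induction, $\delta_2,\dots,\delta_r$ determine $\mu-\gamma_1$ and its order. The cup $\gamma_1$ joins two consecutive rays of $\mu-\gamma_1$, and $\delta_1$ increases by one when $a_1$ moves to the next ray.

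(2) For the order with $a_1<\dots<a_r$, the number $|\delta|$ is the sum of the first $r$ coordinates of the highest weight, so $v_\sigma$ is even. A swap changes $|\delta|$ by $2$.

(3) The number $\delta_i-\delta_{i+1}$ changes sign under a swap at $i$, and is zero when there is no such swap.

(4) The first statement is clear. If $b_i$ is the right end of $\gamma_i$, then $\delta_i$ equals $(a_i+b_i-1)/2$, plus the number of later cups to the right of $\gamma_i$, minus the number of later cups to its left. So the reflection negates $\delta$. The module $X_\mu^*$ is irreducible, and $\omega_r(X_\mu^*)$ is even with weights $-\delta(\sigma)$. Now apply (1).
\qed

\section{Construction of the groups $H_r$}\label{GRP}

Let $M\in\cT(m|n)$ be Hermitian, and put $M'=\ker x\cap\ker y$. Its orthogonal complement is $\im x+\im y$. By Corollary \ref{proj}, the natural map $M'\to\omega_1(M)$ is onto, and its kernel is the radical of the form on $M'$. So $\omega_1(M)$ is a Hermitian $G_1'$-module. This construction uses only the action of $G_1$, and it respects tensor products and adjoints of morphisms. By iteration each $V_\mu$ acquires a nondegenerate Hermitian form $\langle\ ,\ \rangle$.

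\begin{Lem}\label{positive}
There is an element $t\in\T_r$ such that, for every $r$-diagram $\mu$, the form $\langle tv,w\rangle$ on $V_\mu$ is a scalar multiple of a positive definite Hermitian form.
\end{Lem}

\pof The $v_\sigma$ have distinct weights, so they are orthogonal. Let $\varepsilon(\sigma)$ be the sign of $\langle v_\sigma,v_\sigma\rangle$. For a $2$-diagram with two leaves separated by $g$ rays, let $e(g)$ be the product of the signs of its two orders. Tensoring with $\Ber$ shows that this depends only on $g$.

We claim that $\varepsilon(\sigma)\varepsilon(\tau)=e(g)$ whenever $\sigma$ and $\tau$ differ by a swap at $i$ of gap $g$. The irreducible summands in one $\T_{i-1}$-weight space of $\omega_{i-1}(X_\mu)$ are pairwise non-isomorphic, hence orthogonal. So we may assume $i=1$. Then $v_\sigma$ and $v_\tau$ come from a single orthogonal summand $V_\alpha\otimes X_\nu$ of $\omega_2(X_\mu)$, where $\alpha=\mu/\nu$. The form on this summand is the product of a form on $V_\alpha$ with the form of $X_\nu$. Choose a homogeneous non-isotropic $w\in X_\nu$. By Proposition \ref{branch}, $V_\alpha\otimes w$ is the image of $\omega_2(f)$ for a $G_2$-morphism $f$ from $X_\alpha$ or $\Pi X_\alpha$ to $X_\mu$. Since $f^\dagger f$ is a scalar, the form on $V_\alpha$ is a real multiple of the one induced from $X_\alpha$. This proves the claim.

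Now take a $3$-diagram with leaves $A,B,C$ from left to right, with no ray between $A$ and $B$, and $g$ rays between $B$ and $C$. Its six orders form a hexagon of swaps. The two swaps of $A,B$ have gap $0$, and the two swaps of $B,C$ have gap $g$. The swaps of $A,C$ have gap $g$ when $B$ comes last, and gap $g+2$ when $B$ comes first. Going round the hexagon gives $e(g)=e(g+2)$.

Hence $e(g)=e(0)\eta^g$ with $\eta=\pm1$. Choose $\zeta$ with $\zeta^2=e(0)$, and put $t_j=\zeta\eta^j$. Then $t_i^{-g}t_{i+1}^{g+2}=e(g)$. By (\ref{swap}), the number $t^{\delta(\sigma)}\varepsilon(\sigma)$ is unchanged by swaps, and so is constant on $V_\mu$.
\qed

\begin{Thm}\label{tannaka}
There is a proreductive group $H_r$, with a homomorphism $\T_r\to H_r$, such that $\omega_r$ lifts to a full and essentially surjective symmetric monoidal functor from $\cT(r|r)$ to the finite dimensional superrepresentations of $H_r$. The $V_\mu$ are irreducible, and they generate the representations of $H_r$ under tensor products and direct summands.
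\end{Thm}

\pof Let $M,N$ be tensor products of modules $X_\mu$. By Lemma \ref{positive}, suitable multiples of $\langle tv,w\rangle$ make $\omega_r(M)$ and $\omega_r(N)$ into Hilbert spaces. For a morphism $f:M\to N$, the map $\omega_r(f)$ commutes with $t$. Its Hilbert space adjoint is therefore a scalar multiple of $\omega_r(f^\dagger)$. So for a direct sum $M$ of such tensor products, the image of $\End(M)$ in $\End(\omega_rM)$ is closed under adjoints, and hence semisimple.

Take the category of direct summands of these modules $M$, and divide it by the morphisms which $\omega_r$ kills. Idempotents lift along surjections of finite dimensional algebras, so the quotient is a semisimple abelian category. It is rigid by Lemma \ref{weights}(4), and $\omega_r$ is a fibre functor to even vector spaces by Lemma \ref{weights}(2). By Tannaka duality, the quotient is the representation category of the proreductive group $H_r$ of tensor automorphisms of $\omega_r$. The torus $\T_r$ acts by such automorphisms.

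The irreducible $G_r$-modules with fewer than $r$ cups are killed by $\omega_r$. So every object of $\cT(r|r)$ has the form $Y\oplus\Pi Y'\oplus Z$, with $Y,Y'$ in the category just considered and $\omega_r(Z)=0$. The theorem follows.
\qed

Since $\omega_r$ preserves traces, it identifies the semisimplification of $\cT(r|r)$ with the superrepresentations of $H_r$. Thus $H_r$ is the group studied in \cite{HW3}. We put $H_0=\{1\}$.

\begin{Prop}\label{lift}
The functor $\omega_r$ lifts to a symmetric monoidal functor from $\cT(m|n)$ to $H_r\times G_r'$-modules, and
\begin{equation}\label{formula}
\omega_rL(\lambda)\simeq\bigoplus_{\nu\subset_r\lambda}V_{\lambda/\nu}\boxtimes L(\nu).
\end{equation}
For $M\in\cT(m|n)$, the natural map $M^{G_r}\to\omega_r(M)^{H_r}$ is onto.
\end{Prop}

\pof By Proposition \ref{branch}, the restriction of $M$ to $G_r$ has the form $Y\oplus Z$ with $Y\in\cT(r|r)$ and $\omega_r(Z)=0$. So $H_r$ acts on $\omega_r(M)=\omega_r(Y)$. This action is compatible with tensor products and natural for all even and odd $G_r$-maps. Hence it commutes with $G_r'$. The remaining statements follow from Proposition \ref{branch} and Theorem \ref{tannaka}.
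\qed

In particular, the identity $\omega_{a+b}=\omega_b\circ\omega_a$ gives a homomorphism $H_a\times H_b\to H_{a+b}$. Under it $V_\mu$ restricts to $\bigoplus_{\nu\subset_a\mu}V_{\mu/\nu}\boxtimes V_\nu$. For $1\le i<r$ we get a homomorphism $H_2\to H_r$, which we call the action {\em at $i$}. Under this action, two basis vectors related by a swap at $i$ span a copy of $V_\alpha$, for a $2$-diagram $\alpha$ with two leaves. Every other basis vector spans a stable line.

\section{Classification of the indecomposable summands}\label{CLS}

Fix $r$. For integers $A,B\ge r$, let $R$ be the irreducible module whose diagram has $\vee$ at $1-r,\dots,0$, has $\times$ at the $m-r$ vertices immediately below $-A$, and has $\circ$ at the $n-r$ vertices immediately above $B$. By (\ref{formula}), $\omega_r(R)=\C\boxtimes T$, where $T$ is a projective irreducible $G_r'$-module.

Let $\cI_r$ be the category of direct summands of the modules $R\otimes M$ with $M\in\cT(m|n)$. By (T1) it does not depend on $A$ and $B$. It is closed under duals, because $R^*$ is a summand of $R^*\otimes R\otimes R^*$.

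Let $r\ge1$, and grade modules by the eigenvalues of $z$. By Lemma \ref{top}, the highest component of $R$ is $R_0=\C\boxtimes T$. Write $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ for the grading of the Lie superalgebra of $G$. The next lemma is a version of the familiar description of intertwiners between generic Verma modules.

\begin{Lem}\label{generic}
Let $M$ be a $G$-module, and let $A$ and $B/A$ be sufficiently large. Then every $\mathfrak l$-morphism $R_0\to M\otimes R_0$ is the corresponding component of a $G$-morphism $R\to M\otimes R$.
\end{Lem}

\pof Choose $k$ such that the degrees of $M$ lie in $[-k,k]$. Let $\Delta$ be the module induced from $R_0$ along $\mathfrak l\oplus\mathfrak u$, and $\nabla$ the graded module coinduced from $R_0$ along $\mathfrak l\oplus\mathfrak u^-$. Then $R$ is a quotient of $\Delta$ and a submodule of $\nabla$. In both modules the component of degree $-j$ is $S^j(\mathfrak u^-)\otimes R_0$.

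We claim that no nonzero subquotient of $\Delta$ or $\nabla$ has highest degree $-j$ with $1\le j\le k$. Let $\lambda$ and $\rho$ refer to $R$ and the Borel subgroup of Lemma \ref{top}. The highest component of such a subquotient is killed by $\mathfrak u$. Its irreducible $\mathfrak l$-subquotients have the central character of a weight $\lambda-\beta$, where $\beta$ is a sum of $j$ roots of $\mathfrak u$. Comparing eigenvalues of the Casimir element gives $2(\lambda+\rho,\beta)=(\beta,\beta)$. The right side is bounded in terms of $k$. But $(\lambda+\rho,\beta)$ differs by a bounded amount from $j_1A-j_2B$, where $j_1,j_2\ge0$ and $j_1+j_2=j$. This is impossible for large $A$ and $B/A$, and the claim follows.

In particular, $R$ and $\nabla$ agree in degrees $\ge-k$. By Frobenius reciprocity,
\[\Hom_{\mathfrak g}(\Delta,M\otimes\nabla)\cong\Hom_{\mathfrak l}(R_0,M\otimes R_0).\]
The map $\Phi$ corresponding to the given morphism sends $R_0$ into $\bigoplus_{0\le j\le k}M_j\otimes\nabla_{-j}$. So its image lies in $M\otimes R$.

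Suppose that $\Phi$ does not factor through $R$. Then the image of the kernel of $\Delta\to R$ contains an irreducible submodule $S$ whose highest degree is negative. The inclusion $S\subset M\otimes R$ gives a surjection $S\otimes M^*\to R$, so this degree is at least $-k$. That contradicts the claim.
\qed

\begin{Prop}\label{full}
Let $Y,N\in\cT(m|n)$, and suppose that one of them lies in $\cI_r$. Then
\[\omega_r:\Hom_G(Y,N)\longrightarrow\Hom_{H_r\times G_r'}(\omega_rY,\omega_rN)\]
is onto.
\end{Prop}

\pof We may assume $r\ge1$ and, by duality, $Y\in\cI_r$. Put $M=Y^*\otimes N$, and choose $R$ as in Lemma \ref{generic}. The evaluation map $Y\otimes R^*\otimes R\to Y$ is a split epimorphism. Indeed, this holds for $R$ by rigidity, and it passes to tensor multiples and direct summands (cf.\ \cite{GKP}). So the map in question is a retract of
\[\Hom_G(R,M\otimes R)\longrightarrow\Hom_{G_r'}\bigl(T,\,\omega_r(M)^{H_r}\otimes T\bigr),\]
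and it suffices to show that this map is onto.

Let $\varphi$ lie in the target. Since $T$ is projective and $M^{G_r}\to\omega_r(M)^{H_r}$ is onto, $\varphi$ lifts to a $G_r'$-morphism $T\to M^{G_r}\otimes T$. This is an $\mathfrak l$-morphism $R_0\to M\otimes R_0$, and Lemma \ref{generic} extends it to $\Phi:R\to M\otimes R$. As $\omega_r(R)=\omega_r(R_0)$, the other graded components of $R$ are killed by $\omega_r$. Hence $\omega_r(\Phi)=\varphi$.
\qed

Define the {\em rank} of a nonzero module $M$ to be the largest $r$ with $\omega_r(M)\ne0$. The rank of an irreducible module is its atypicality. We can now prove the first main result.

\begin{Thm}\label{class}
Let $0\le r\le\min(m,n)$. For each irreducible representation $U$ of $H_r$ and each dominant weight $\kappa$ of $GL(m-r|n-r)$, there is an indecomposable module $Y(r,U,\kappa)\in\cT(m|n)$, unique up to isomorphism, such that
\[\omega_rY(r,U,\kappa)\cong U\boxtimes P(\kappa).\]
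\begin{enumerate}
\item Up to parity, these modules are exactly the indecomposable direct summands of tensor products of irreducible $GL(m|n)$-modules. They are pairwise non-isomorphic, and $Y(r,U,\kappa)$ has rank $r$.
\item For $M\in\cT(m|n)$, the multiplicity of $Y(r,U,\kappa)$ as a direct summand of $M$ equals that of $U\boxtimes P(\kappa)$ as a direct summand of $\omega_r(M)$.
\end{enumerate}
\end{Thm}

\pof Let $Y\in\cI_r$ be indecomposable with $\omega_r(Y)\ne0$. As a $G_r'$-module, $\omega_r(Y)$ is a summand of a tensor multiple of $T$, hence projective. By Proposition \ref{full} its endomorphism ring is a quotient of $\End(Y)$, hence local. So $\omega_r(Y)\simeq U\boxtimes P(\kappa)$ for some $U$ and $\kappa$, and $Y$ has rank $r$.

Every pair $(U,\kappa)$ arises. Indeed, $U$ is a summand of some $V_{\mu_1}\otimes\dots\otimes V_{\mu_k}$. Choose $\lambda_i$ with exactly $r$ cups and with $\lambda_i/\nu_i=\mu_i$. Then $\omega_r(R\otimes\bigotimes_iL(\lambda_i))$ has a summand $U\boxtimes Q$ with $Q$ projective and nonzero. The natural module $\V'=\omega_r(\V)$ of $G_r'$ is faithful, so every irreducible module is, up to parity, a subquotient of a tensor product of copies of $\V'$ and its dual. One such tensor product therefore maps nontrivially to the injective module $Q^*\otimes L(\kappa)$, up to parity. Its product with $Q$ then has a summand $\simeq P(\kappa)$. So an object of $\cI_r$, and hence one of its indecomposable summands $Y$, has $U\boxtimes P(\kappa)$ in its image. Put $Y(r,U,\kappa)=Y$.

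Suppose that $\omega_r(Y)$ is a direct summand of $\omega_r(M)$. By Proposition \ref{full}, the inclusion and the projection lift to morphisms $Y\to M\to Y$. Their composite is not nilpotent, so it is invertible, and $Y$ is a summand of $M$. Splitting it off and repeating proves (2). It also proves the uniqueness of $Y(r,U,\kappa)$.

Finally, let $M\in\cT(m|n)$ be indecomposable of rank $r$. Then $\omega_r(M)$ is projective over $G_r'$. This follows from Corollary \ref{proj} if $r<\min(m,n)$, and otherwise $G_r'$ is reductive. So $\omega_r(M)$ has a summand $\simeq U\boxtimes P(\kappa)$, and (2) gives $M\simeq Y(r,U,\kappa)$.
\qed

\begin{Cor}
Two objects of $\cT(m|n)$ are isomorphic if and only if, for every $r$, their images under $\omega_r$ have the same composition factors, counted with parity.
\end{Cor}

\pof For the largest $r$ with nonzero images, both images are projective. The classes of the $P(\kappa)$ in the Grothendieck group are linearly independent \cite[Section 2]{BS}, so the two images are isomorphic. By Theorem \ref{class} the two objects have the same summands of rank $r$. Cancel these and repeat.
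\qed

\section{Exterior powers}\label{EXT}

An $r$-diagram with exactly two leaves consists of a left nest of $k$ cups and a right nest of $l$ cups, separated by $g$ rays, together with $r-k-l$ cups enclosing both nests. Here $g=0$ unless $k+l=r$. We denote this diagram, up to translation, by $\lambda(k,l,g)$. It has $\binom{k+l}{l}$ orders.

For $1\le l<k$ and $N$ large, consider the weight of $GL(N|N)$
\[\mu_l=\bigl((k-l)^l,0^{N-l}\mid0^{N-l},(l-k)^l\bigr),\]
where exponents denote repetition. Its diagram is $\lambda(k-l,l,0)$.

\begin{Prop}\label{howe}
For $N$ large, $X_{\mu_l}$ is, up to parity, a direct summand of $\Lambda^lX_{\mu_1}$.
\end{Prop}

\pof Let $\V=\C^{N|N}$ and $W=\C^{l|l}$. The infinite dimensional space
\[\cF_l=S(\V\otimes\C^l\oplus\Pi\V^*\otimes\C^l)=\cF_1^{\otimes l}\]
is a Fock module for the Weyl superalgebra $\mathcal W$ of $\V\otimes W\oplus(\V\otimes W)^*$. It carries commuting rational actions of $GL(\V)$ and $\Gamma=GL(W)$. The even subgroup $GL(l)\times GL(l)$ of $\Gamma$ acts naturally on the first copy of $\C^l$ and dually on the second. No shift occurs, because $\V$ has superdimension zero. The odd generators act by the operators $d_{ab}$, which multiply by the canonical element of $\V\otimes\Pi\V^*$ placed in copies $a$ and $b$, and by the corresponding contractions $\partial_{ab}$.

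Let $Z_l\subset\cF_l$ be the subspace on which $\Gamma$ acts by the character $\Ber^k$. It is a finite dimensional $GL(\V)$-module. The corresponding subspace for $\Gamma'=GL(1|1)^l$ is $Z_1^{\otimes l}$.

{\em Step 1: $Z_l$ is a direct summand of $S^lZ_1$.} By the theorem of Serganova and Sherman \cite{SS}, the subgroup $\Gamma'$ is splitting, that is, $\C$ is a direct summand of the $\Gamma$-module $\C[\Gamma/\Gamma']$. For any rational $\Gamma$-module $M$ we have $M^{\Gamma'}=(M\otimes\C[\Gamma/\Gamma'])^\Gamma$, so $M^\Gamma$ is a natural direct summand of $M^{\Gamma'}$. Thus $Z_l$ is a $GL(\V)$-summand of $Z_1^{\otimes l}$. The symmetric group, embedded diagonally in $GL(l)\times GL(l)$, permutes the tensor factors and has Berezinian one. So $Z_l$ lies in the supersymmetric power $S^lZ_1$.

{\em Step 2: each nonzero homogeneous $v\in Z_l$ spans the socle of an indecomposable injective $\Gamma$-submodule of $\cF_l$.} First let $l=1$. On $\bigoplus_jS^j\V\otimes S^j\Pi\V^*$ the operators $d$ and $\partial$ anticommute. Both give Koszul complexes, which are exact for $j<N$ by the K\"unneth formula. We show by induction on $j<N$ that a vector $v$ of degree $j$ with $dv=\partial v=0$ lies in the image of $d\partial$. Write $v=dw$. Then $\partial w$ is killed by $d$ and $\partial$, so $\partial w=d\partial w'$ by induction. Hence $\partial(w+dw')=0$. So $w+dw'=\partial w''$ for some $w''$, and $v=d\partial w''$.

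It follows that the map $\Ber^k\to\cF_1$ given by a vector of $Z_1$ factors through an injective $GL(1|1)$-module. For general $l$, the map given by $v$ therefore factors through an injective $\Gamma'$-module. Induction preserves injectives, and $\cF_l$ is a summand of $\cF_l\otimes\C[\Gamma/\Gamma']$. So the map also factors through an injective $\Gamma$-module. It then extends to the injective hull of $\Ber^k$, on which it is injective.

{\em Step 3: $Z_l$ is irreducible or zero.} Let $v,v'\in Z_l$ be nonzero and homogeneous, with injective hulls $J,J'\subset\cF_l$. Choose an even or odd $\Gamma$-isomorphism $\varphi:J\to J'$ with $\varphi(v)=v'$. Every linear map $J\to\cF_l$ is the restriction of an element of $\mathcal W$. The $\Gamma$-module $\Hom(J,J')$ is projective, so $\varphi$ is the restriction of a $\Gamma$-invariant element of $\mathcal W$. By the first fundamental theorem for $GL(W)$ \cite{Ser}, applied to symbols, the invariants in $\mathcal W$ are generated by $\mathfrak{gl}(\V)$ and the scalars. So $v'$ lies in the $GL(\V)$-module generated by $v$.

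{\em Step 4: the highest weight.} Let $p$ be the $l\times l$ determinant formed from the first $l$ even coordinates of $\V\otimes\C^l$. Let $p'$ be the one formed from the last $l$ coordinates of $\Pi\V^*\otimes\C^l$, which are also even. Then $u=(pp')^{k-l}$ is an even highest weight vector of weight $\mu_l$ for $GL(\V)$. It is killed by all $\partial_{ab}$, and the even subgroup of $\Gamma$ acts on it by $\Ber^{k-l}$. So it generates a quotient of the Kac module $\Lambda(d_{ab})\otimes\Ber^{k-l}$ of $\Gamma$. The top exterior power in this Kac module is a submodule, with character $\Ber^k$. Hence $Du\in Z_l$, where $D=\prod_{a,b}d_{ab}$.

For $N\ge l^2$ the polynomial $D\cdot1$ is nonzero, as one sees by choosing a different even index of $\V$ in each factor. Since $u$ is a nonzero polynomial in even variables, $Du\ne0$. It is a highest weight vector of weight $\mu_l$, so $Z_l\simeq X_{\mu_l}$ by Step 3. For $l=1$ it is odd, so $Z_1\cong\Pi X_{\mu_1}$. Thus $S^lZ_1\cong\Pi^l\Lambda^lX_{\mu_1}$, and Step 1 completes the proof.
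\qed

\begin{Thm}\label{wedge}
Let $1\le l<s\le r$ and $g\ge0$, with $g=0$ if $s<r$. Up to a power of the Berezinian,
\[V_{\lambda(s-l,l,g)}\cong\Lambda^lV_{\lambda(s-1,1,g)}\]
as representations of $H_r$.
\end{Thm}

\pof Put $k=s+g$ and take $N$ large. By Proposition \ref{howe} and a comparison of dimensions, $V_{\mu_l}\cong\Lambda^lV_{\mu_1}$ as $H_N$-modules. Restrict to the second factor of $H_{N-r}\times H_r$, and consider the vector for which $|\delta|$ is largest.

In $V_{\mu_l}$ this vector belongs to the order by increasing left ends. The last $r$ cups in this order form the diagram $\lambda(s-l,l,g)$. So the vector generates the irreducible $H_r$-module $V_{\lambda(s-l,l,g)}$.

In $V_{\mu_1}$ the number $|\delta|$ increases by $2$ each time the right leaf is postponed by one step. The top vector of $\Lambda^lV_{\mu_1}$ is therefore the wedge of the $l$ basis vectors in which the right leaf is among the last $l$ cups. These all lie in the $H_r$-submodule $V_{\lambda(s-1,1,g)}$. Hence $V_{\lambda(s-l,l,g)}$ embeds in $\Lambda^lV_{\lambda(s-1,1,g)}$, and both have dimension $\binom sl$.
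\qed

\section{Structure of $H_r$ and decomposition of tensor products}\label{STR}

Let $K_r$ be the commutator subgroup of the identity component $H_r^0$. Call an $r$-diagram {\em symmetric} if a reflection of the line preserves its set of cups. In that case Lemma \ref{weights}(4) shows that $V_\lambda$ has a nondegenerate bilinear form which $H_r$ preserves up to a character.

Let $\Lambda_r$ consist of the following $r$-diagrams:
\begin{itemize}
\item one diagram $\lambda(s-1,1,g)$ for each possible pair $(s,g)$ with $2\le s\le r$;
\item representatives of the diagrams with at least three leaves, modulo translations and reflections.
\end{itemize}
If $\lambda\in\Lambda_r$ is symmetric and has at least three leaves, let $K(\lambda)$ be $SO(V_\lambda)$ or $Sp(V_\lambda)$, according to the symmetry of its form. For all other $\lambda\in\Lambda_r$ let $K(\lambda)=SL(V_\lambda)$. The second main result is the following.

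\begin{Thm}\label{structure}
The natural map $K_r\to\prod_{\lambda\in\Lambda_r}K(\lambda)$ is an isomorphism. Every $V_\mu$ is an irreducible $K_r$-module, given as follows.
\begin{enumerate}
\item If $\mu$ has one leaf, then $V_\mu$ is trivial.
\item If $\mu=\lambda(s-l,l,g)$, then $V_\mu\cong\Lambda^lV_{\lambda(s-1,1,g)}$.
\item If $\mu$ has at least three leaves, then $V_\mu\cong V_\lambda$ or $V_\lambda^*$, according as $\mu$ is a translate or a mirror image of its representative $\lambda\in\Lambda_r$.
\end{enumerate}
\end{Thm}

The proof needs two lemmas.

\begin{Lem}\label{irr}
Every $V_\mu$ is irreducible under $K_r$. If $V_\lambda\cong V_\mu$ as $K_r$-modules, then $\lambda$ is a translate of $\mu$.
\end{Lem}

\pof Let $\alpha$ be a $2$-diagram with two leaves. By \cite{HW2}, the $GL(2|2)$-module $X_\alpha\otimes X_\alpha$ is the direct sum of a one dimensional module, one further maximally atypical indecomposable module, and summands from other blocks. The latter are killed by $\omega_2$. So $S^2V_\alpha$ is irreducible under $H_2$. The image of $H_2$ in $PGL(V_\alpha)$ contains a maximal torus, namely the image of $\T_2$. It is neither the normaliser of this torus nor contained in a Borel subgroup, since these act reducibly on $S^2V_\alpha$. Hence $K_2$ acts on $V_\alpha$ through the whole of $SL(2)$.

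An $H_r^0$-submodule of $V_\mu$ is stable under $\T_r$, so it is spanned by some of the $v_\sigma$. By the action of $K_2$ at each $i$, this set of orders is closed under swaps. So $V_\mu$ is irreducible under $H_r^0$, and hence under $K_r$.

If $V_\lambda\cong V_\mu$ over $K_r$, then over $H_r^0$ they differ by a character. Their sets of $\T_r$-weights thus differ by a translation. By Lemma \ref{weights}(3), this translation is a multiple of $(1,\dots,1)$. Now apply Lemma \ref{weights}(1) and (4).
\qed

\begin{Lem}\label{lie}
Let $V$ have a nondegenerate symmetric or skew form, with Lie algebra $\mathfrak s$. Let a torus act on $V$ by similitudes, with distinct weights and with isotropic weight vectors. Let $\mathfrak k\subset\mathfrak s$ be a semisimple subalgebra which acts irreducibly and is normalised by the torus. Suppose that $W$ is an isotropic subspace spanned by weight vectors, with $\dim W\ge5$, and that $\mathfrak{sl}(W)\subset\mathfrak k$. Then $\mathfrak k=\mathfrak s$.
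\end{Lem}

Here $V=W\oplus W^*\oplus U$, where $W^*$ is spanned by the weight vectors paired with those of $W$, and $U$ by the others. The algebra $\mathfrak{sl}(W)$ acts trivially on $U$.

\medskip

\pof Take $W$ maximal. Identify $\mathfrak s$ with $\Lambda^2V$ or $S^2V$, and denote the product by a dot. As $\dim W\ge5$, the spaces $W\cdot W$, $W^*\cdot W^*$, $W\cdot U$ and $W^*\cdot U$ are distinct isotypic components of $\mathfrak s$ under $\mathfrak{sl}(W)$. The rest of $\mathfrak s$ preserves each of $W$, $W^*$ and $U$. The algebra $\mathfrak k$ is the sum of its intersections with the isotypic components.

Suppose that $\mathfrak k$ meets $W\cdot U$. Then it contains $W\cdot u$ for some weight vector $u\in U$. The trace form is nondegenerate on $\mathfrak k$, so $\mathfrak k$ also contains $W^*\cdot u^*$, where $u^*$ is the weight vector paired with $u$. These two spaces generate $\mathfrak{sl}(W\oplus\C u^*)$, contrary to maximality. By the trace form, $\mathfrak k$ does not meet $W^*\cdot U$ either.

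So $\mathfrak k$ preserves $W\oplus W^*$, and $U=0$ by irreducibility. Since $\mathfrak k$ preserves neither $W$ nor $W^*$, it contains $W\cdot W$ and $W^*\cdot W^*$. These generate $\mathfrak s$.
\qed

\medskip

\noindent{\em Proof of Theorem \ref{structure}: }
Irreducibility is Lemma \ref{irr}. Statements (1)--(3) follow from Lemma \ref{weights}(4) and Theorem \ref{wedge}, and they show that the map is injective. We prove surjectivity by induction on $r$. Let $\mathfrak k_\lambda$ be the Lie algebra of the image of $K_r$ in $GL(V_\lambda)$. We first show that it is the Lie algebra of $K(\lambda)$.

If $\lambda=\lambda(s-1,1,g)$, its $s$ orders form a path of swaps, at different positions $i$. The action of $K_2$ at each of these positions gives $\mathfrak{sl}(2)$ on the corresponding pair of basis vectors, and is trivial on the others. These subalgebras generate $\mathfrak{sl}(s)$.

Let $\lambda$ have at least three leaves. Under $K_{r-1}$ we have $V_\lambda=\bigoplus_\gamma V_{\lambda-\gamma}$, the sum being over the outer cups. If there is only one outer cup $\gamma$, then $\lambda$ is symmetric exactly when $\lambda-\gamma$ is, and the claim follows by induction.

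Suppose that there are several outer cups. If one of them is not a leaf, call it $\gamma$. Otherwise let $\gamma$ be the second cup from the left. Put $\mu=\lambda-\gamma$. Then either $\mu$ has at least three leaves, or $r=3$ and $\mu$ has two. In both cases the induction hypothesis gives a classical factor $K(\mu)$ of $K_{r-1}$. It acts nontrivially on $V_{\lambda-\gamma'}$ only if $\lambda-\gamma'=\phi(\mu)$ for a translation or reflection $\phi$.

Assume that this happens with $\gamma'\ne\gamma$. As a set of cups, $\lambda=\mu\cup\phi(\mu)$. If $\phi$ were a translation, $\gamma$ would be the only cup of $\lambda$ with $\phi(\gamma)\notin\lambda$. Then $\lambda$ would be a single string $\dots,\phi^{-1}(\gamma),\gamma$ of equal cups. These would all be leaves, with $\gamma$ at one end, contrary to the choice of $\gamma$. So $\phi$ is a reflection. It preserves $\lambda$, and $\gamma'=\phi(\gamma)$. Moreover $\mu$ is not symmetric, since otherwise $\phi$ could be replaced by a translation. There are therefore two cases.

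(a) The factor $K(\mu)$ acts on $V_\lambda$ as the sum of $V_\mu$ and a trivial module. Then $\mathfrak k_\lambda$ contains a matrix $\operatorname{diag}(1,0,\dots,0,-1)$. By the theorem of Kostant and Zarhin \cite[Theorem 1.2]{K}, an irreducible semisimple Lie algebra containing such a matrix is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$. By Lemma \ref{irr}, $V_\lambda$ is self-dual under $K_r$ exactly when $\lambda$ is symmetric. This gives the claim.

(b) The diagram $\lambda$ is symmetric, and $K(\mu)=SL(V_\mu)$ acts on $V_\lambda$ as the sum of $V_\mu$, $V_\mu^*$ and a trivial module. Here $\mu$ has at least three leaves, so $\dim V_\mu\ge6$. The form pairs each order with its mirror image. No order equals its mirror image, since the cups are not all nested. So Lemma \ref{lie} applies with $W=V_\mu$, and gives the claim.

It remains to show that the factors are independent. We first list the dimensions for symmetric $\lambda$ with at least three leaves. Remove outer cups as long as there is only one. If two outer cups remain, they are mirror images, so there are at least four leaves and $d(\lambda)\ge24$. If three or more remain, then $d(\lambda)\ge12$, unless the diagram consists of just three leaves. In that case $d(\lambda)=6$, and case (a) gives a nilpotent element of rank one, so the group is $Sp(6)$.

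Thus the $\mathfrak k_\lambda$ are among $\mathfrak{sl}(d)$, $\mathfrak{sp}(d)$ with $d\ge6$, and $\mathfrak{so}(d)$ with $d\ge12$. These algebras are simple and pairwise non-isomorphic, and their automorphisms preserve the natural module up to duality. If $K_r$ failed to map onto a finite product of groups $K(\lambda)$, two of the $\mathfrak k_\lambda$ would come from the same simple ideal. The corresponding modules would be isomorphic or dual under $K_r$. By Lemma \ref{irr} this is impossible for distinct elements of $\Lambda_r$.
\qed

\medskip

We now combine the two main results.

\begin{Thm}\label{two}
Let $L(\lambda)$ and $L(\mu)$ be irreducible $GL(m|n)$-modules, and suppose that the atypicality $r$ of $\lambda$ is at most that of $\mu$. Let $\nu\subset_r\lambda$. Then
\[L(\lambda)\otimes L(\mu)\simeq M\oplus\bigoplus_{\nu'\subset_r\mu}\ \bigoplus_{U,\kappa}Y(r,U,\kappa)^{\oplus c(\nu',\kappa)},\]
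where all summands of $M$ have rank less than $r$. Here $U$ runs over the irreducible constituents of $V_{\lambda/\nu}\otimes V_{\mu/\nu'}$, and
\[c(\nu',\kappa)=[L(\kappa)\otimes L(\nu')^*:L(\nu)]\]
is a composition multiplicity for $GL(m-r|n-r)$, counted without regard to parity. It is thus determined by the known irreducible characters.

For $r$-diagrams $\alpha,\beta$, the module $V_\alpha\otimes V_\beta$ is multiplicity free. It is irreducible except in the following cases.
\begin{enumerate}
\item $\alpha$ and $\beta$ have at least three leaves and are related by a translation or reflection. There are then three constituents if $\alpha$ is symmetric, and two otherwise.
\item $\alpha=\lambda(s-l,l,g)$ and $\beta=\lambda(s-l',l',g)$. There are then $\min(l,l',s-l,s-l')+1$ constituents, given by the Pieri rule for $GL(s)$.
\end{enumerate}
\end{Thm}

\pof By (\ref{formula}), the image of $L(\lambda)\otimes L(\mu)$ under $\omega_r$ is
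\[\bigoplus_{\nu'\subset_r\mu}\bigl(V_{\lambda/\nu}\otimes V_{\mu/\nu'}\bigr)\boxtimes\bigl(L(\nu)\otimes L(\nu')\bigr).\]
The module $L(\nu)$ is irreducible and projective. So $L(\nu)\otimes L(\nu')$ is projective, and contains $P(\kappa)$, up to parity, exactly $c(\nu',\kappa)$ times. The first statement now follows from Theorem \ref{class}.

The decomposition of $V_\alpha\otimes V_\beta$ under $K_r$ follows from Theorem \ref{structure}. In cases (1) and (2) the constituents are stable under the general linear group, or the group of similitudes, through which $H_r$ acts up to characters. So they are $H_r$-submodules.
\qed

\medskip

For $GL(2|1)$ we have $H_1=\C^\times$ and $G_1'=GL(1)$. By (\ref{formula}), every character of $H_1\times G_1'$ is the image of an atypical irreducible module. So every tensor product of irreducible modules is a direct sum of irreducible and projective modules, in agreement with \cite{GQS}.

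For $GL(2|2)$, take two irreducible modules of atypicality one. Under $\omega_1$ their tensor product becomes a character of $H_1$ times a four dimensional projective $GL(1|1)$-module. The tensor product therefore has one or two non-projective summands, according as this projective module is indecomposable or not.

For $GL(5|5)$, the irreducible modules $X$ and $X'$ with highest weights
\[(4,0,0,0,0\mid0,0,0,0,-4),\qquad(3,3,0,0,0\mid0,0,0,-3,-3)\]
have superdimensions $5$ and $10$. Their diagrams are $\lambda(4,1,0)$ and $\lambda(3,2,0)$, so $X'$ is a direct summand of $\Lambda^2X$. The module $X'\otimes X'$ has three indecomposable summands of nonzero superdimension, namely $50$, $45$ and $5$. The group $SL(10)$ would have given only two.

\begin{Rem}\label{open}
Two things are not determined here. The first is the commutative group $H_r/K_r$, which depends on the determinants of the $V_\lambda$. It is not needed in Theorem \ref{two}. The second is the number of projective summands in a tensor product of irreducible modules none of which is projective. By Theorem \ref{class}(2) and (\ref{formula}), the multiplicities of all summands of the module $M$ in Theorem \ref{two} reduce to these numbers for the groups $GL(m-j|n-j)$ with $j<r$.
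\end{Rem}

\end{document}
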